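\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage{algorithm}
\usepackage{algpseudocode}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\vol}{\operatorname{vol}}
\newcommand{\eps}{\varepsilon}
\newcommand{\TildeO}{\widetilde O}

\title{Simpler Cluster Decomposition with Bi-Criteria Guarantee}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A good cluster in a graph has low \emph{outer} conductance and high \emph{inner} conductance. Oveis Gharan and Trevisan~\cite{GT14} proved that a partition into $k$ such clusters exists whenever the expansion constants $\rho_G(k)$ and $\rho_G(k+1)$ differ by a factor of $1+\eps$. Sun, Zhang and Zhou~\cite{SZZ26} recently showed how to compute such a partition in nearly-linear time from $k$ disjoint sets of low conductance. Both proofs go through an auxiliary quantity, the relative expansion, and a case analysis on volumes.

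We give a short proof of the theorem of Sun, Zhang and Zhou that needs neither. It has the same running times and better constants, and it rests on two observations:
\begin{enumerate}
\item Deleting an $\alpha$-fair cut shrinks the boundary of a terminal-free set by a factor of at most $1+\alpha$. This is the only fact about flows in the analysis.
\item A cut inside a cluster should be examined from the side singled out by the gap assumption, even when that side is the larger one. The bound on the inner conductance is then a single chain of inequalities.
\end{enumerate}
\end{abstract}

\section{Introduction}

Graph clustering asks for a division of the vertices into groups that are cohesive inside and loosely tied to one another. These are separate requirements, and Kannan, Vempala and Vetta~\cite{KVV04} argued that a clustering should be judged by two numbers. Oveis Gharan and Trevisan~\cite{GT14} took both numbers to be conductances, and identified a gap condition under which a partition that is good in both senses exists. Sun, Zhang and Zhou~\cite{SZZ26} turned this existence theorem into a nearly-linear time algorithm. The purpose of this paper is to simplify the proof of their main theorem.

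Let $G=(V,E,w)$ be an undirected weighted graph with $n$ vertices and $m$ edges. We write $w(S,T)$ for the weight of the edges between disjoint sets $S$ and $T$, and $\vol(S)$ for the sum of the degrees in $S$. The \emph{outer conductance} of a nonempty set $S$ and the \emph{$k$-way expansion} of $G$ are
\[
\phi_G(S)\triangleq\frac{w(S,V\setminus S)}{\vol(S)}
\qquad\text{and}\qquad
\rho_G(k)\triangleq\min_{\substack{S_1,\dots,S_k\subseteq V\\ \text{disjoint, nonempty}}}\ \max_{i\in[k]}\phi_G(S_i).
\]
The \emph{inner conductance} of $S$ is the conductance of the degree-preserving induced subgraph $G\{S\}$, that is,
\[
\phi(G\{S\})\triangleq\min_{\emptyset\neq U\subsetneq S}\frac{w(U,S\setminus U)}{\min\{\vol(U),\vol(S\setminus U)\}},
\]
with all volumes measured in $G$. It is $+\infty$ when $S$ is a single vertex.

\subsection{Our Results}

As in \cite{SZZ26}, all degrees are positive, the ratio between any two edge weights is at most polynomial in $n$, and $\TildeO(\cdot)$ suppresses powers of $\log n$. We prove the following theorem.\footnote{We take $k<n$ so that $\rho_G(k+1)$ is defined. For $k=n$ the sets $A_i$ are singletons that already partition $V$.}

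\begin{theorem}\label{thm:main}
Let $2\le k<n$, $0<\eps\le1$ and $p>0$ satisfy $\rho_G(k+1)\ge(1+\eps)p$. Given disjoint nonempty sets $A_1,\dots,A_k\subseteq V$ with $\phi_G(A_i)\le p$ for all $i\in[k]$, the following hold with high probability.
\begin{itemize}
\item[\textup{(i)}] Algorithm~\ref{alg:trim} takes $\TildeO(m/\eps)$ time and finds nonempty sets $B_i\subseteq A_i$ such that, for all $i\in[k]$,
\[
\phi_G(B_i)\le\Bigl(1+\frac{\eps}{16}\Bigr)p
\qquad\text{and}\qquad
\phi(G\{B_i\})\ge\frac{\eps\rho_G(k+1)}{5}.
\]
\item[\textup{(ii)}] Algorithms~\ref{alg:trim} and~\ref{alg:separate} together take $\TildeO(m(\eps^{-1}+\log^2k))$ time and find a partition $V=P_1\sqcup\dots\sqcup P_k$ such that, for all $i\in[k]$,
\[
\phi_G(P_i)\le4kp
\qquad\text{and}\qquad
\phi(G\{P_i\})\ge\frac{\eps\rho_G(k+1)}{20k}.
\]
\end{itemize}
\end{theorem}

This is \cite[Theorem~1.1]{SZZ26} with the denominators $9$ and $53k$ lowered to $5$ and $20k$. We use none of the lemmas of \cite{GT14,SZZ26}. The nearly-linear time algorithm for fair cuts~\cite{LiLi24} is a black box here, as it is in \cite{SZZ26}, and it serves only to achieve the running time. With exact minimum cuts in its place, the conductance bounds follow from our argument and the max-flow min-cut theorem alone.

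We keep the two-stage plan of \cite{GT14,SZZ26}: shrink each $A_i$ to a \emph{backbone} $B_i$, and then distribute the remaining vertices. Our algorithms are those of \cite{SZZ26} with their cut computations batched. The simplification lies in the analysis.

When a cut splits $B_i$, the gap assumption says that one of the two pieces has conductance at least $\rho_G(k+1)$, but it does not say which. The earlier proofs work with the piece of smaller volume, so they must carry information from one piece to the other. For this they introduce the \emph{relative expansion}
\[
\frac{\vol(B_i)}{\vol(B_i\setminus U)}\cdot\frac{w(U,B_i\setminus U)}{w(U,V\setminus B_i)},
\]
bound it from below, and convert that bound back into one on conductance. The passage from $B_i$ to $P_i$ then splits into cases according to the volumes inside and outside the backbone.

None of this is necessary. To bound the inner conductance, it suffices to compare the weight of a cut with the volume of \emph{either} side. We therefore take the piece $U$ of large conductance, whatever its volume. Its \emph{entire boundary in $G$} turns out to be at most $5/\eps$ times the weight of the cut (Lemma~\ref{lem:gap}). This gives part~(i) at once, and it also pays for all the edges between $U$ and the attached vertices in part~(ii). Table~\ref{tab:comparison} compares the two proofs.

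\begin{table}[ht]
\centering
\caption{The proof in \cite{SZZ26} and the proof in this paper.}
\label{tab:comparison}
\vspace{0.5em}
\small
\begin{tabular}{@{}lll@{}}
\toprule
\textbf{Step} & \textbf{\cite{SZZ26}} & \textbf{This paper}\\
\midrule
Arguments about flows & Proposition 3.1, Lemmas 3.3 and 3.7 & Lemma~\ref{lem:delete}\\
Relative expansion & Lemma 3.4, Claim 3.5, Corollary 3.6 & not used\\
Inner conductance of $P_i$ & Claim 3.8, in three cases & display \eqref{eq:chain}\\
Construction of the $P_i$ & binary tree of subproblems & one loop\\
Fair-cut computations & $2k-1$, on parts of $G$ & $1+\lceil\log_2k\rceil$\\
\bottomrule
\end{tabular}
\end{table}

\subsection{Related Work}

Tanaka~\cite{Tan11} obtained partitions into expanders from a gap exponential in $k$, and Oveis Gharan and Trevisan~\cite{GT14} reduced the gap to $1+\eps$. The backbones, the relative expansion, and the goal that every set of attached vertices keep an $\Omega(1/k)$ fraction of its boundary inside its own part all come from \cite{GT14}. Reaching this goal by repeated halving with fair cuts is due to \cite{SZZ26}, which is the work closest to ours. Both papers observe that one piece of a split backbone has large conductance, and \cite[Claim~3.5 and Lemma~4.2]{SZZ26} use this to compare the weight of a cut with the smaller volume. Our contribution is to bound the boundary of that piece and to run the whole analysis from its side.

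The network in Algorithm~\ref{alg:trim} goes back to the cut-improvement method of Lang and Rao~\cite{LR04}. Similar networks appear in the trimming step of expander decomposition~\cite{SW19,LNPS23}. Inequality~\eqref{eq:trim} below is, up to the choice of parameters, \cite[Lemma~3.3]{SZZ26}. Its version for exact minimum cuts also appears in Y.~Li's work on higher-order Cheeger inequalities~\cite{Li26}, where it is traced to a book manuscript of Lau. Bounding the external edges of a set by its internal ones is in the spirit of boundary-linked expanders~\cite{GRST21}.

Fair cuts were introduced by Li, Nanongkai, Panigrahi and Saranurak~\cite{LNPS23}, and Lemma~\ref{lem:delete} restates the flow-conservation argument of \cite[Lemmas~3.3 and~3.7]{SZZ26} in a form that covers both stages. Separating $k$ terminals by the digits of their binary labels is familiar from the isolating cuts of Li and Panigrahi~\cite{LP20}. Repeated halving of the terminals has also been used for multiway cut~\cite{DMN23}.

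\section{Preliminaries}

\subsection{Notation}

For a weighted graph $H$ and a vertex set $Y$, let $\partial_HY$ be the total weight of the edges with exactly one endpoint in $Y$. We abbreviate $\partial_GY$ to $\partial Y$. Degrees and volumes always refer to $G$. Self-loops count towards degrees and play no other role.

Let $L$ and $R$ be disjoint nonempty vertex sets of $H$. An \emph{$(L,R)$-flow} gives each edge a direction and an amount no greater than its weight, and is conserved at every vertex outside $L\cup R$. A bipartition $(X_L,X_R)$ of the vertices with $L\subseteq X_L$ and $R\subseteq X_R$ is an \emph{$\alpha$-fair $(L,R)$-cut} if some $(L,R)$-flow crosses every cut edge from $X_L$ to $X_R$ and uses at least a $1/\alpha$ fraction of its weight. A minimum cut is $1$-fair by the max-flow min-cut theorem.

\subsection{Useful Results}

\begin{theorem}[{\cite[Theorem~1]{LiLi24}}]\label{thm:fair}
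Given an undirected graph with $m$ edges and polynomially bounded integer weights, two vertices $s,t$, and $0<\eta\le1$, a randomized algorithm finds a $(1+\eta)$-fair $(\{s\},\{t\})$-cut with high probability in $\TildeO(m/\eta)$ time.
\end{theorem}

The theorem applies to sets $L$ and $R$ by contracting them to $s$ and $t$. It also applies to any weights of polynomial ratio.\footnote{If $\eta<n^{-3}$, compute an exact minimum cut in $O(n^3)$ time. Otherwise round the weights down to multiples of $\eta w_{\min}/4$, where $w_{\min}$ is the least weight, and find a $(1+\eta/4)$-fair cut for the rounded weights. The same flow certifies $(1+\eta)$-fairness for the original weights, since $(1+\eta/4)/(1-\eta/4)\le1+\eta$.} We use fairness only through the next lemma.

\begin{lemma}\label{lem:delete}
Let $H'$ be obtained from $H$ by deleting the edges of an $\alpha$-fair $(L,R)$-cut. Then every vertex set $Y$ disjoint from $L\cup R$ satisfies
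\[
\partial_HY\le(1+\alpha)\,\partial_{H'}Y.
\]
\end{lemma}

\begin{proof}
Suppose that $Y$ lies on one side of the cut $(X_L,X_R)$. The deleted edges at $Y$ carry at least $(\partial_HY-\partial_{H'}Y)/\alpha$ units of flow, either all out of $Y$ or all into $Y$. By conservation, the remaining boundary edges of $Y$ carry at least as much in the opposite direction. Their weight is $\partial_{H'}Y$, so $\partial_HY-\partial_{H'}Y\le\alpha\,\partial_{H'}Y$.

For a general $Y$, add the inequalities for $Y\cap X_L$ and $Y\cap X_R$. This suffices because $\partial_H$ is subadditive and $H'$ has no edge between the two sets.
\end{proof}

\section{Cluster Decomposition by Deleting Fair Cuts}

In this section we prove Theorem~\ref{thm:main}, writing $\rho\triangleq\rho_G(k+1)$. We assume that all the computed cuts are fair. There are $1+\lceil\log_2k\rceil$ of them, so this holds with high probability.

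\subsection{Constructing the Backbones}

Algorithm~\ref{alg:trim} finds all the backbones with one fair cut.

\begin{algorithm}[ht]
\caption{\textsc{Trim}}
\label{alg:trim}
\begin{algorithmic}[1]
\Require The sets $A_1,\dots,A_k$ and the parameters $p,\eps$
\State Set $\alpha\gets1+\eps/50$ and $\beta\gets\alpha^2p$.
\State Let $H$ have vertex set $V\cup\{s,t\}$ and the edges of $G[A_1],\dots,G[A_k]$.
\For{$i\in[k]$ and $v\in A_i$}
\State Join $v$ to $s$ with weight $w(v,V\setminus A_i)$, and to $t$ with weight $\beta\deg(v)$.
\EndFor
\State Compute an $\alpha$-fair $(\{s\},\{t\})$-cut $(X_s,X_t)$ of $H$.
\State \Return $B_i\gets A_i\cap X_t$ for $i\in[k]$.
\end{algorithmic}
\end{algorithm}

\begin{lemma}\label{lem:trim}
Each $B_i$ is nonempty, and every $U\subseteq B_i$ satisfies
\begin{equation}\label{eq:trim}
\partial U\le(1+\alpha)\,w(U,B_i\setminus U)+\Bigl(1+\frac{\eps}{16}\Bigr)p\vol(U).
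\end{equation}
In particular, taking $U=B_i$ gives $\phi_G(B_i)\le(1+\eps/16)p<\rho$.
\end{lemma}

\begin{proof}
Let $H'$ be $H$ without the cut edges. For every $U\subseteq A_i$, Lemma~\ref{lem:delete} gives
\[
\partial U+\beta\vol(U)=\partial_HU\le(1+\alpha)\,\partial_{H'}U.
\]
If $U\subseteq B_i$, then $\partial_{H'}U=w(U,B_i\setminus U)+\beta\vol(U)$. This proves \eqref{eq:trim}, as $\alpha\beta=\alpha^3p\le(1+\eps/16)p$. If $B_i$ were empty, then $\partial_{H'}A_i=\partial A_i$. Taking $U=A_i$ would give $\beta\le\alpha\,\phi_G(A_i)\le\alpha p$, contrary to the choice of $\beta$.
\end{proof}

The next lemma is the key step, and it contains everything we need from the gap.

\begin{lemma}\label{lem:gap}
The backbones have the following properties.
\begin{itemize}
\item[\textup{(a)}] Every set $Y\subseteq V$ disjoint from all the backbones satisfies $\rho\vol(Y)\le\partial Y$.
\item[\textup{(b)}] Whenever $B_i$ is split into two pieces, possibly empty, one of the pieces $U$ satisfies
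\[
\rho\vol(U)\le\partial U\le\frac5\eps\,w(U,B_i\setminus U).
\]
\end{itemize}
\end{lemma}

\begin{proof}
Call a set $S$ \emph{sparse} if $\partial S<\rho\vol(S)$. Sparse sets are nonempty, so by the definition of $\rho$ there are no $k+1$ disjoint sparse sets. The $k$ backbones are sparse by Lemma~\ref{lem:trim}. Hence $Y$ is not sparse, which is (a). For the same reason, one of the two pieces of $B_i$ is not sparse. Call it $U$. Then $p\vol(U)\le\rho\vol(U)/(1+\eps)\le\partial U/(1+\eps)$, and \eqref{eq:trim} yields
\[
(1+\alpha)\,w(U,B_i\setminus U)\ge\Bigl(1-\frac{1+\eps/16}{1+\eps}\Bigr)\partial U\ge\frac{15\eps}{32}\,\partial U.
\]
Since $1+\alpha\le2.02$ and $2.02\cdot32/15<5$, this proves (b).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(i)]
Lemma~\ref{lem:trim} bounds the outer conductance. By Lemma~\ref{lem:gap}(b), every cut of $B_i$ has weight at least $\eps\rho/5$ times the volume of one of its sides, so $\phi(G\{B_i\})\ge\eps\rho/5$.

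For the running time, note that $H$ has $O(m)$ edges. If no edge at $s$ has positive weight, we take $X_s=\{s\}$, which is $1$-fair. Otherwise $w_{\min}/\vol(V)\le p\le\rho\le1$, where $w_{\min}$ is the least weight in $G$. The positive weights of $H$ then have polynomial ratio, and Theorem~\ref{thm:fair} finds the cut in $\TildeO(m/\eps)$ time.
\end{proof}

\subsection{Constructing the Partition}

Algorithm~\ref{alg:separate} deletes $\lceil\log_2k\rceil$ fair cuts from $G$, one after another, and gives each backbone the vertices it can still reach.

\begin{algorithm}[ht]
\caption{\textsc{Separate}}
\label{alg:separate}
\begin{algorithmic}[1]
\Require The backbones $B_1,\dots,B_k$
\State Set $h\gets\lceil\log_2k\rceil$ and $G_0\gets G$. Label $B_i$ with the $h$ binary digits of $i-1$.
\For{$b=1,\dots,h$}
\State Let $L_b$ and $R_b$ be the unions of the backbones whose $b$-th digit is $0$ and $1$, respectively.
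\State Delete a $(1+1/h)$-fair $(L_b,R_b)$-cut from $G_{b-1}$ to obtain $G_b$.
\EndFor
\State \Return $P_i\gets\{v\in V: v\text{ is reachable from }B_i\text{ in }G_h\}$ for $i\in[k]$.
\end{algorithmic}
\end{algorithm}

Since $2^{h-1}\le k-1$, each digit takes both values, so $L_b$ and $R_b$ are nonempty.

\begin{lemma}\label{lem:separate}
The sets $P_i\supseteq B_i$ partition $V$, and every $S\subseteq P_i$ satisfies
\[
\partial(S\cap B_i)+\partial(S\setminus B_i)\le3.3k\,\bigl(\partial(S\cap B_i)+w(S,P_i\setminus S)\bigr).
\]
\end{lemma}

\begin{proof}
Let $Y$ be disjoint from all the backbones. Applying Lemma~\ref{lem:delete} in each of the $h$ rounds gives
\begin{equation}\label{eq:rounds}
\partial Y\le K\,\partial_{G_h}Y,
\qquad\text{where}\quad
K\triangleq\Bigl(2+\frac1h\Bigr)^h\le2^h\sqrt{\mathrm e}\le3.3(k-1).
\end{equation}
Any two labels differ in some digit, so no path of $G_h$ joins two different backbones, and the $P_i$ are disjoint. No edge of $G_h$ leaves the set $Z=V\setminus\bigcup_iP_i$. By Lemma~\ref{lem:gap}(a) and \eqref{eq:rounds} we get $\rho\vol(Z)\le\partial Z=0$, so $Z$ is empty.

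Now take $Y=S\setminus B_i$. An edge of $G_h$ that leaves $Y$ stays inside $P_i$, so it ends in $S\cap B_i$ or in $P_i\setminus S$. Thus \eqref{eq:rounds} gives $\partial Y\le K\bigl(\partial(S\cap B_i)+w(S,P_i\setminus S)\bigr)$. Adding $\partial(S\cap B_i)$ and using $K+1\le3.3k$ finishes the proof.
\end{proof}

Both conductance bounds now follow by choosing $S$.

\begin{proof}[Proof of Theorem~\ref{thm:main}(ii)]
Each of the $h$ rounds costs $\TildeO(mh)$ by Theorem~\ref{thm:fair}. Together with part~(i), this gives the stated running time.

For the outer conductance, take $S=P_i$ in Lemma~\ref{lem:separate}. With Lemma~\ref{lem:trim} we obtain
\[
\partial P_i\le\partial B_i+\partial(P_i\setminus B_i)\le3.3k\,\partial B_i\le3.3k\cdot\frac{17}{16}\,p\vol(B_i)\le4kp\vol(P_i).
\]

For the inner conductance, consider a cut of $P_i$ of weight $c$. It splits $B_i$ into two pieces. Let $U$ be the piece given by Lemma~\ref{lem:gap}(b), and let $S$ be the side of the cut with $S\cap B_i=U$. Then $w(U,B_i\setminus U)\le c$, and Lemmas~\ref{lem:gap} and~\ref{lem:separate} give
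\begin{equation}\label{eq:chain}
\rho\vol(S)\le\partial U+\partial(S\setminus B_i)\le3.3k\,(\partial U+c)\le3.3k\Bigl(\frac5\eps+1\Bigr)c\le\frac{20k}{\eps}\,c.
\end{equation}
The smaller side of the cut has volume at most $\vol(S)$, so $\phi(G\{P_i\})\ge\eps\rho/(20k)$.
\end{proof}

\section{Conclusions}

We proved the main theorem of \cite{SZZ26} from one property of fair cuts and one choice of side, without relative expansion and without comparing volumes. The proof also shows where the loss in the inner conductance arises. Trimming contributes a factor $O(1/\eps)$, separating contributes a factor $O(k)$, and the two are multiplied in \eqref{eq:chain}. We do not know whether a different algorithm can replace their product by their sum.

\end{document}
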